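\documentclass[12pt,letterpaper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Iterated commutators via maximal functions]{A Maximal Function Proof of the Upper Bound for Multi-parameter Iterated Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dalenc and Ou that iterated commutators of arbitrary Calder\'on-Zygmund operators with a product BMO function are bounded on $L^2$, in any number of parameters. The maximal function description of product $H^1$ replaces the symbol by a tensor product of Lipschitz bumps. For such a symbol, after two rank-one corrections in each variable, the commutator can be estimated by taking absolute values. Neither a dyadic representation nor a paraproduct is needed.
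\end{abstract}

\maketitle

\section{Introduction}

R. Coifman, R. Rochberg and G. Weiss \cite{CRW} proved that the commutator of a singular integral with multiplication by a BMO function is bounded on $L^2(\R^d)$. On a product space $\R^{\vec d}=\R^{d_1}\times\cdots\times\R^{d_t}$, the corresponding object is the iterated commutator
\[
C_b:=[\ldots[[M_b,T_1],T_2]\ldots,T_t],
\]
where $M_bf=bf$ and $T_i$ is a Calder\'on-Zygmund operator in the variable $x_i\in\R^{d_i}$. The estimate of $\|C_b\|_{L^2\to L^2}$ by the Chang-Fefferman product BMO norm of $b$ is known as the upper bound.

For Hilbert transforms in two parameters, the upper bound is due to S. Ferguson and C. Sadosky \cite{FS}. M. Lacey, S. Petermichl, J. Pipher and B. Wick treated smooth convolution operators in \cite{LPPW}, and gave a dyadic proof for Riesz transforms in \cite{LPPW2}. L. Dalenc and Y. Ou \cite{DO} settled the general case. They expand each $T_i$ in dyadic shifts by T. Hyt\"onen's representation theorem \cite{Hy}, split the resulting commutators into several families of multi-parameter paraproducts and related operators, and estimate each family. This method has since been streamlined and extended, notably to two-weight inequalities, in \cite{HPW,LMV,Ai,AMV}; all of these works rely on a dyadic representation. (A counterexample to the converse estimate asserted in \cite{FL} has recently been announced in \cite{LPR}. Converse estimates play no part here.)

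Our purpose is to give a short and direct proof of the result of \cite{DO}.

\begin{thm}[Dalenc-Ou]\label{main}
For $1\leq i\leq t$, let $T_i$ be a Calder\'on-Zygmund operator on $\R^{d_i}$ with a $\delta$-standard kernel. Every $b\in BMO_{prod}(\R^{\vec d})$ satisfies
\[
\|C_b\|_{L^2\to L^2}\leq C(\vec d,\delta)\,\|b\|_{BMO_{prod}}\prod_{i=1}^t\|T_i\|_{CZ}.
\]
\end{thm}

The same argument gives the bound on $L^q$, $1<q<\infty$, and works for kernels that satisfy only the Dini condition; see Remark \ref{ext}.

By duality, one has to show that a certain bilinear expression belongs to product $H^1$. We measure the $H^1$ norm with a maximal function, where \cite{DO} uses a square function. This amounts to estimating $C_\varphi$ for a single tensor product $\varphi=\varphi_1\otimes\cdots\otimes\varphi_t$ of Lipschitz bumps. There is then no sum over scales, and so no orthogonality to keep track of. Moreover, $C_\varphi$ is just the tensor product of the commutators $[M_{\varphi_i},T_i]$. We write each of these as
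\begin{equation}\label{intro}
A_0+A_1T_i+T_iA_2,
\end{equation}
where $A_1,A_2$ have rank one and all three $A_j$ are integral operators that can be estimated through the absolute values of their kernels. Such estimates pass to tensor products by Fubini's theorem, so all $t$ are treated at once.

In one parameter, the use of the smooth maximal function for this purpose goes back to R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes \cite{CLMS} and to R. Coifman and L. Grafakos \cite{CG}. The latter also use the fact that the commutator with a bump behaves locally like a fractional integral. Our rank-one terms are modelled on the usual proof of Cotlar's inequality. What we add, and believe to be new, is the form \eqref{intro} and the observation that its tensor products prove Theorem \ref{main}.

We use three classical facts: the $L^q$ boundedness of one-parameter Calder\'on-Zygmund operators, the Hardy-Littlewood maximal theorem, and the duality between product $H^1$ and product BMO. They are recalled in Section 2. Section 3 establishes \eqref{intro}, and Section 4 deduces Theorem \ref{main}. The passage from the square function norm on $H^1$ to the maximal function norm is also classical \cite{GS,Me}. Since \cite{DO} does not need it, we include its short proof, for every $t$, in an appendix.

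\section{Preliminaries}

We write $\pair{f}{g}=\int fg$, and $T^*$ is the transpose of $T$ for this pairing. Implied constants depend only on $\vec d$ and $\delta$.

\subsection{Calder\'on-Zygmund operators and commutators}

A Calder\'on-Zygmund operator is a bounded operator $T$ on $L^2(\R^d)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for compactly supported $f\in L^2$ and almost every $x$ outside the support of $f$. The kernel is $\delta$-standard, $0<\delta\leq 1$, which means that $|K(x,y)|\leq C_K|x-y|^{-d}$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\leq C_K\frac{|x-x'|^\delta}{|x-y|^{d+\delta}}
\]
whenever $|x-x'|\leq|x-y|/2$. Put $\|T\|_{CZ}=\|T\|_{L^2\to L^2}+C_K$. For $1<q<\infty$, both $T$ and $T^*$ are bounded on $L^q$ with norm at most $C(d,\delta,q)\|T\|_{CZ}$; see \cite[Chapter I]{St}.

For $J\subset\{1,\ldots,t\}$ let $T_J=\prod_{i\in J}T_i$, with $T_\emptyset$ the identity. The $T_i$ act on different variables and therefore commute. Expanding the brackets gives $C_b=\sum_J(-1)^{|J|}T_JM_bT_{J^c}$, that is,
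\begin{equation}\label{form}
\pair{C_bf}{g}=\pair{b}{\Pi(f,g)},\qquad \Pi(f,g):=\sum_J(-1)^{|J|}\,(T_{J^c}f)(T_J^*g).
\end{equation}
For bounded $b$ this holds for all $f,g\in L^2$. For $b\in L^2_{loc}$ it is, as usual, the definition of the commutator on $f,g\in C_0^\infty$. It makes sense because $\Pi(f,g)$ is then a compactly supported $L^2$ function: $T_{J^c}f$ and $T_J^*g$ lie in $L^4$, the first has bounded support in the variables of $J$, and the second in the remaining variables.

\subsection{Maximal functions and product BMO}

Fix the exponent
\[
p:=\frac{2n+2}{n+2}\in(1,2),\qquad\text{where } n:=\max_i d_i.
\]
For a function on $\R^d$, set
\[
\cM f(z):=\sup_{r>0}\Big(r^{-d}\int_{|x-z|<r}|f(x)|^p\,dx\Big)^{1/p}.
\]
On $\R^{\vec d}$, let $\cM_i$ be this operator in the $i$-th variable, and let $\bM:=\cM_1\cdots\cM_t$. Since $p<2$, the Hardy-Littlewood theorem shows that $\bM$ is bounded on $L^2(\R^{\vec d})$.

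A \emph{bump at $z\in\R^d$} is a real function that, for some radius $r>0$, vanishes outside the ball $B(z,r)$ and has Lipschitz constant at most $r^{-d-1}$. It is then bounded by $r^{-d}$. No cancellation is required. For $F\in L^1_{loc}(\R^{\vec d})$ define the lower semicontinuous function
\[
NF(z):=\sup\big\{|\pair{F}{\varphi_1\otimes\cdots\otimes\varphi_t}|:\ \varphi_i\text{ is a bump at }z_i,\ 1\leq i\leq t\big\}.
\]

The space $BMO_{prod}(\R^{\vec d})$ is the dual of the product Hardy space $H^1(\R^{\vec d})$. By the theorem of S.-Y. A. Chang and R. Fefferman \cite{CF}, this agrees with its definition by a Carleson condition over open sets. Its elements are realized as locally square integrable functions, which act on compactly supported $F\in L^2\cap H^1$ by integration. The $H^1$ norm may be taken to be the $L^1$ norm of either a square function or a smooth maximal function \cite{GS,Me}; see \cite[Section 3]{LPPW} for the statements in $t$ parameters. We need only the following consequence.

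\begin{thm}[$H^1$-BMO duality]\label{dual}
If $b\in BMO_{prod}(\R^{\vec d})$ and $F\in L^2(\R^{\vec d})$ is compactly supported with $NF\in L^1$, then
\[
|\pair{b}{F}|\lesssim\|b\|_{BMO_{prod}}\|F\|_{H^1}\lesssim\|b\|_{BMO_{prod}}\|NF\|_{L^1}.
\]
\end{thm}

The second inequality is immediate if $H^1$ is normed by the maximal function. The appendix proves it for the square function norm.

\section{Proof of the one-parameter case}

Throughout this section $d\leq n$, $B$ is the unit ball of $\R^d$, $\|T\|_{CZ}\leq1$, and $\varphi$ is a bump at the origin of radius one. Thus $\varphi$ is $1$-Lipschitz and $|\varphi|\leq\chi_B$. Put
\[
m(f):=\sup_{r\geq1}\Big(r^{-d}\int_{rB}|f|^p\Big)^{1/p},
\]
so that $m(f)\leq\cM f(0)$ and $m(f)\lesssim\|f\|_{L^2}$. Call a kernel $k$ \emph{admissible} if
\begin{equation}\label{adm}
\iint|k(x,y)|\,|f(y)|\,|g(x)|\,dx\,dy\lesssim m(f)\,m(g)
\end{equation}
for all measurable $f,g$. In that case $k$ and $|k|$ define bounded operators on $L^2$.

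\begin{thm}\label{decomp}
There are integral operators $A_0,A_1,A_2$ with admissible kernels such that
\[
[M_\varphi,T]=A_0+A_1T+TA_2.
\]
\end{thm}

We first check that the commutator has the expected kernel, with no contribution from the diagonal.

\begin{lem}\label{kernel}
For compactly supported $f,g\in L^2(\R^d)$,
\[
\pair{[M_\varphi,T]f}{g}=\iint(\varphi(x)-\varphi(y))K(x,y)f(y)g(x)\,dx\,dy.
\]
\end{lem}

\begin{proof}
The kernel on the right is bounded by $|x-y|^{1-d}$, so the integral converges absolutely. Partition $\R^d$ into cubes $Q$ of side $\epsilon$, and write $f_Q=f\chi_Q$, $g_Q=g\chi_Q$. If $Q\neq Q'$, the two sides agree on the pair $(f_Q,g_{Q'})$ by the definition of $K$. On the pair $(f_Q,g_Q)$, each side is $O(\epsilon\|f_Q\|_{L^2}\|g_Q\|_{L^2})$. For the left side, subtract from $\varphi$ its value at the center of $Q$, which does not change the commutator. For the right side, use Young's inequality. Summing over $Q$, the two sides differ by $O(\epsilon\|f\|_{L^2}\|g\|_{L^2})$, and we let $\epsilon\to0$.
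\end{proof}

\begin{proof}[Proof of Theorem \ref{decomp}]
The kernel in Lemma \ref{kernel} decays only like $|x-y|^{-d}$, and the role of $A_1,A_2$ is to improve this. Let $\theta=\chi_B/|B|$ and
\[
A_1f:=\pair{f}{\theta}\varphi,\qquad A_2f:=-\pair{f}{\varphi}\theta.
\]
Their kernels are bounded and supported in $B\times B$, hence admissible. By Lemma \ref{kernel}, on compactly supported functions the operator $A_0:=[M_\varphi,T]-A_1T-TA_2$ has the kernel
\[
k(x,y)=\varphi(x)\big(K(x,y)-T^*\theta(y)\big)-\varphi(y)\big(K(x,y)-T\theta(x)\big).
\]
It remains to show that $k$ is admissible; by density it then represents $A_0$ on all of $L^2$.

If $y\notin5B$, then $\varphi(y)=0$ and
\[
|k(x,y)|=\Big|\frac{\varphi(x)}{|B|}\int_B\big(K(x,y)-K(x',y)\big)\,dx'\Big|\lesssim\chi_B(x)\,|y|^{-d-\delta}.
\]
Summing over dyadic annuli in $y$, this region contributes at most a constant times $\sum_{j\geq0}2^{-j\delta}m(f)m(g)$ to \eqref{adm}. The region $x\notin5B$ is symmetric.

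If $x,y\in5B$, then
\[
|k(x,y)|\leq|x-y|^{1-d}+|T^*\theta(y)|+|T\theta(x)|.
\]
Each of the three terms contributes at most a constant times $\|f\|_{L^p(5B)}\|g\|_{L^p(5B)}\lesssim m(f)m(g)$. For the last two this is H\"older's inequality, since $\|T^*\theta\|_{L^{p'}}+\|T\theta\|_{L^{p'}}\lesssim1$. For the first it is Young's inequality: the exponent $\sigma=1+1/n$ satisfies $2/p+1/\sigma=2$, and $|x|^{1-d}\in L^\sigma(10B)$ because $(d-1)\sigma<d$.
\end{proof}

After translating and dilating, Theorem \ref{decomp} gives
\[
N(g\,Tf-f\,T^*g)\lesssim\cM f\,\cM g+\cM(Tf)\,\cM g+\cM f\,\cM(T^*g),
\]
and Theorem \ref{main} for $t=1$ follows by integration. We now carry out this deduction for general $t$.

\section{Proof of the main theorem}

By homogeneity we may assume that $\|T_i\|_{CZ}\leq1$ for all $i$.

\begin{lem}\label{pointwise}
For $f,g\in L^2(\R^{\vec d})$ and $z\in\R^{\vec d}$,
\[
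N\big(\Pi(f,g)\big)(z)\lesssim\sum_{I,J}\bM(T_If)(z)\,\bM(T_J^*g)(z),
\]
where the sum runs over the $3^t$ pairs of disjoint subsets $I,J$ of $\{1,\ldots,t\}$.
\end{lem}

\begin{proof}
Let $\varphi=\varphi_1\otimes\cdots\otimes\varphi_t$, where $\varphi_i$ is a bump at $z_i$ of radius $r_i$. By \eqref{form}, we have to bound $\pair{\varphi}{\Pi(f,g)}=\pair{C_\varphi f}{g}$. The change of variables $x_i\mapsto z_i+r_ix_i$ commutes with $\bM$ and conjugates each $T_i$ to an operator with the same Calder\'on-Zygmund norm. We may therefore assume that $z=0$ and that every $r_i=1$.

Since $T_i$ commutes with operators acting in the other variables,
\[
C_\varphi=[M_{\varphi_1},T_1]\otimes\cdots\otimes[M_{\varphi_t},T_t].
\]
Apply Theorem \ref{decomp} to each factor and multiply out. In a given term, let $I$ be the set of variables in which $A_1T$ was chosen, and $J$ the set in which $TA_2$ was chosen. That term equals $T_JAT_I$, where $A$ is the integral operator with kernel $\prod_ik_i(x_i,y_i)$ and each $k_i$ is admissible. With $u=T_If$ and $v=T_J^*g$, we obtain
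\[
|\pair{T_JAT_If}{g}|=|\pair{Au}{v}|\leq\iint\prod_{i=1}^t|k_i(x_i,y_i)|\,|u(y)|\,|v(x)|\,dx\,dy.
\]
Write $x=(x',x_t)$, $y=(y',y_t)$, and apply \eqref{adm} to the integral in $(x_t,y_t)$. The right side is at most a constant times
\[
\iint\prod_{i=1}^{t-1}|k_i(x_i,y_i)|\,\cM_tu(y',0)\,\cM_tv(x',0)\,dx'\,dy'.
\]
This is an integral of the same form with one parameter fewer. After $t$ such steps we arrive at $\bM u(0)\,\bM v(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f,g\in C_0^\infty(\R^{\vec d})$. By \eqref{form}, Theorem \ref{dual}, Lemma \ref{pointwise} and the Cauchy-Schwarz inequality,
\[
\begin{split}
|\pair{C_bf}{g}|&\lesssim\|b\|_{BMO_{prod}}\sum_{I,J}\|\bM(T_If)\|_{L^2}\|\bM(T_J^*g)\|_{L^2}\\
&\lesssim\|b\|_{BMO_{prod}}\|f\|_{L^2}\|g\|_{L^2},
\end{split}
\]
because $\bM$, $T_I$ and $T_J^*$ are bounded on $L^2$.
\end{proof}

\begin{rem}\label{ext}
To obtain the bound on $L^q$, $1<q<\infty$, choose $1<p_1<q$ and $1<p_2<q'$ with $1/p_1+1/p_2<1+1/n$. The proof of Theorem \ref{decomp}, with $1/\sigma=2-1/p_1-1/p_2$, shows that the same kernels satisfy \eqref{adm} with $p$ replaced by $p_1$ in $m(f)$ and by $p_2$ in $m(g)$. The corresponding maximal operators are bounded on $L^q$ and $L^{q'}$, and one concludes by H\"older's inequality.

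The smoothness of $K$ was used only for the $L^q$ bounds on $T$ and for the convergence of $\sum_j2^{-j\delta}$. Both steps remain valid if the modulus of continuity $s^\delta$ is replaced by an increasing function $\omega$ with $\int_0^1\omega(s)\,ds/s<\infty$. For comparison, the two-weight bi-parameter estimate obtained by dyadic representation in \cite{AMV} assumes $\int_0^1\omega(s)(1+\log\frac1s)^{3/2}\,ds/s<\infty$.
\end{rem}

\appendix

\section{The square function and the maximal function}

We prove here that $\|F\|_{H^1}\lesssim\|NF\|_{L^1}$ when $H^1$ is normed by a square function. The argument is that of K. Merryfield \cite{Me}, written for $t$ parameters and with the heat kernel in place of the Poisson kernel. See \cite{LLWW} for recent and more general results of this kind.

For $s\in(0,\infty)^t$, let $P_s=\prod_ie^{s_i\Delta_i}$ and $R(z,s)=\prod_iB(z_i,\sqrt{s_i})$. Let $D=\nabla_1\otimes\cdots\otimes\nabla_t$ be the mixed gradient. The area function $S$ is given by
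\[
SF(z)^2=\int_{(0,\infty)^t}\frac1{|R(z,s)|}\int_{R(z,s)}|DP_sF(x)|^2\,dx\,ds.
\]
As with any other standard choice of Littlewood-Paley kernel, $\|F\|_{H^1}\simeq\|SF\|_{L^1}$ for $F\in L^2$.

\begin{thm}\label{SN}
For $F\in L^2(\R^{\vec d})$, one has $\|SF\|_{L^1}\lesssim\|NF\|_{L^1}$.
\end{thm}

On $\R^d$, fix an even function $0\leq\phi\in C_0^\infty(B)$ of integral one, and put
\[
\phi_s(x)=s^{-d/2}\phi(x/\sqrt s),\qquad Q_sh=\Big(\nabla\phi_s*h,\ -\frac1{2s}(x\phi_s)*h\Big).
\]
The kernel of $Q_s$ is supported in $B(0,\sqrt s)$ and has integral zero. Plancherel's theorem gives $\int_0^\infty\|Q_sh\|_{L^2}^2\,ds\lesssim\|h\|_{L^2}^2$.

\begin{lem}\label{merry}
For real $f\in L^2(\R^d)$ and real $h\in L^\infty(\R^d)$,
\[
\iint|\nabla e^{s\Delta}f|^2|\phi_s*h|^2\,dx\,ds\leq\int|f|^2|h|^2\,dx+9\iint|e^{s\Delta}f|^2|Q_sh|^2\,dx\,ds.
\]
\end{lem}

\begin{proof}
Let $u=e^{s\Delta}f$ and $v=\phi_s*h$, and write $Q_sh=(\nabla v,w)$. Then $\partial_su=\Delta u$ and $\partial_sv=\dv w$. For $s>0$, the function $u$ and its derivatives are in $L^2$, while $v,w$ and their derivatives are bounded. Integrating by parts in $x$,
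\[
\begin{split}
-\frac{d}{ds}\int u^2v^2&=\int\big(2v^2|\nabla u|^2+4uv\,\nabla u\cdot(\nabla v+w)+2u^2\,\nabla v\cdot w\big)\\
&\geq\int\big(v^2|\nabla u|^2-9u^2|Q_sh|^2\big).
\end{split}
\]
Integrate over $\epsilon<s<1/\epsilon$ and let $\epsilon\to0$. The boundary term at $1/\epsilon$ has the favorable sign. The one at $\epsilon$ tends to $\int f^2h^2$, because $u\to f$ in $L^2$ and $v\to h$ boundedly almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SN}]
We may assume that $F$ is real and $NF\in L^1$. For $J\subset\{1,\ldots,t\}$, let $P_s^J$ and $Q_s^J$ act as $e^{s_i\Delta_i}$ and $Q_{s_i}$, respectively, in the variables $i\in J$, and as the identity in the others. Let $\Phi_s$ be convolution with $\phi_{s_1}\otimes\cdots\otimes\phi_{s_t}$.

If $|x_i-z_i|\leq\sqrt{s_i}$, a smooth partition of unity on dyadic annuli writes the heat kernel of time $s_i$ centered at $x_i$ as $\sum_jc_j\psi_j$, where the $\psi_j$ are bumps at $z_i$ and $\sum_j|c_j|\lesssim1$. Hence $|P_sF(x)|\lesssim NF(z)$ when this condition holds for all $i$. Letting $s_i\to0$ along a suitable sequence for $i\notin J$, we find that for almost every $x$,
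\begin{equation}\label{nt}
|P_s^JF(x)|\lesssim NF(z)\quad\text{whenever}\quad
\begin{cases}|z_i-x_i|\leq\sqrt{s_i},&i\in J,\\ z_i=x_i,&i\notin J.\end{cases}
\end{equation}

Fix $\lambda>0$, and let $\Omega=\{NF>\lambda\}$ and $E=\Omega^c$. Lemma \ref{merry} extends to vector-valued $f$ and $h$ by summing over components. Applying it in each variable in turn, with the other variables frozen, gives
\[
\iint|DP_sF|^2|\Phi_s\chi_E|^2\,dx\,ds\lesssim\sum_J\iint|P_s^JF|^2|Q_s^J\chi_E|^2\,dx\prod_{i\in J}ds_i.
\]
By \eqref{nt}, the term $J=\emptyset$ is $\int_E|F|^2\lesssim\int_E(NF)^2$. Let $J\neq\emptyset$. If $Q_s^J\chi_E(x)\neq0$, then one of the points $z$ in \eqref{nt} lies in $E$, so $|P_s^JF(x)|\lesssim\lambda$. Also $Q_s^J\chi_E=-Q_s^J\chi_\Omega$. By the Plancherel estimate for $Q_s$, this term is $\lesssim\lambda^2|\Omega|$. Therefore
\begin{equation}\label{good}
\iint|DP_sF|^2|\Phi_s\chi_E|^2\,dx\,ds\lesssim\int_E(NF)^2+\lambda^2|\Omega|.
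\end{equation}

For $x\in R(z,s)$ we have $\Phi_s\chi_\Omega(x)\lesssim\bM\chi_\Omega(z)$. Thus, if $c>0$ is small enough and $z\notin\widetilde\Omega:=\{\bM\chi_\Omega>c\}$, then $\Phi_s\chi_E\geq1/2$ on $R(z,s)$ for every $s$. By Fubini's theorem, the integral of $(SF)^2$ over the complement of $\widetilde\Omega$ is at most four times the left side of \eqref{good}. Moreover $|\widetilde\Omega|\lesssim|\Omega|$, since $\bM$ is bounded on $L^2$. Chebyshev's inequality now yields
\[
|\{SF>\lambda\}|\lesssim|\{NF>\lambda\}|+\lambda^{-2}\int_{\{NF\leq\lambda\}}(NF)^2.
\]
Integrate over $\lambda>0$. Each term on the right gives $\|NF\|_{L^1}$.
\end{proof}

\begin{thebibliography}{LPPW2}

\bibitem[Ai]{Ai} E. Airta, \emph{Two-weight commutator estimates: general multi-parameter framework}, arXiv:1906.10983.

\bibitem[AMV]{AMV} E. Airta, H. Martikainen and E. Vuorinen, \emph{Modern singular integral theory with mild kernel regularity}, arXiv:2006.05807.

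\bibitem[CF]{CF} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. (2) \textbf{112} (1980), 179--201.

\bibitem[CG]{CG} R. Coifman and L. Grafakos, \emph{Hardy space estimates for multilinear operators, I}, Rev. Mat. Iberoam. \textbf{8} (1992), 45--67.

\bibitem[CLMS]{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. (9) \textbf{72} (1993), 247--286.

\bibitem[CRW]{CRW} R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. (2) \textbf{103} (1976), 611--635.

\bibitem[DO]{DO} L. Dalenc and Y. Ou, \emph{Upper bound for multi-parameter iterated commutators}, arXiv:1401.5994.

\bibitem[FL]{FL} S. Ferguson and M. Lacey, \emph{A characterization of product BMO by commutators}, Acta Math. \textbf{189} (2002), 143--160.

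\bibitem[FS]{FS} S. Ferguson and C. Sadosky, \emph{Characterizations of bounded mean oscillation on the polydisk in terms of Hankel operators and Carleson measures}, J. Anal. Math. \textbf{81} (2000), 239--267.

\bibitem[GS]{GS} R. Gundy and E. M. Stein, \emph{$H^p$ theory for the poly-disc}, Proc. Nat. Acad. Sci. U.S.A. \textbf{76} (1979), 1026--1029.

\bibitem[HPW]{HPW} I. Holmes, S. Petermichl and B. Wick, \emph{Weighted little bmo and two-weight inequalities for Journ\'e commutators}, arXiv:1701.06526.

\bibitem[Hy]{Hy} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on-Zygmund operators}, Ann. of Math. (2) \textbf{175} (2012), 1473--1506.

\bibitem[LPPW]{LPPW} M. Lacey, S. Petermichl, J. Pipher and B. Wick, \emph{Multiparameter Riesz commutators}, Amer. J. Math. \textbf{131} (2009), 731--769; arXiv:0704.3720.

\bibitem[LPPW2]{LPPW2} M. Lacey, S. Petermichl, J. Pipher and B. Wick, \emph{Iterated Riesz commutators: a simple proof of boundedness}, arXiv:0808.0832.

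\bibitem[LLWW]{LLWW} J. Li, C.-W. Liang, B. Wick and L. Wu, \emph{Fefferman-Stein distribution inequalities on products of spaces of homogeneous type}, arXiv:2612.33986.

\bibitem[LMV]{LMV} K. Li, H. Martikainen and E. Vuorinen, \emph{Bloom type upper bounds in the product BMO setting}, arXiv:1810.09303.

\bibitem[LPR]{LPR} A. Limani, K.-M. Perfekt and E. Rydhe, \emph{Carleson embeddings, weak factorisation and Hankel forms in the bidisc}, preliminary announcement, arXiv:2612.24626.

\bibitem[Me]{Me} K. Merryfield, \emph{On the area integral, Carleson measures and $H^p$ in the polydisc}, Indiana Univ. Math. J. \textbf{34} (1985), 663--685.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
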